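\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ul}{\underline}

\title{Sequential Minoration and Sharp Asymptotics in Cover's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the symmetric primitive relay channel on finite alphabets, Liu determined the smallest relay rate $R_{\rm crit}$ at which the capacity $C(R_0)$ reaches $C(\infty)$, and proved that $R_{\rm crit}-R_0=O(\lambda^{1/10}\log^{6/5}\frac1\lambda)$, where $\lambda=C(\infty)-C(R_0)$. We prove the optimal bound $O(\sqrt\lambda)$ and compute the coefficient of $\sqrt\lambda$ for every channel. When this coefficient is positive, compress-and-forward is optimal up to an error $\exp(-c/\sqrt\lambda)$. When it is zero, the gap is $O(\lambda\log\frac1\lambda)$, and we compute that coefficient too, provided the optimal input distribution is unique. For the binary symmetric channel, the resulting converse is strictly better near $R_{\rm crit}$ than the strengthened cutset bound of El Gamal, Gohari and Nair. The proof uses a soft-max minoration obtained from a sequential coupling, and a logarithmic Sobolev estimate for the posteriors of a nearly capacity-achieving code.
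\end{abstract}

\section{Introduction}
The capacity of the relay channel is known only in special cases; see \cite{shiu} for a counterexample to a recently proposed general formula. Cover \cite{cover} isolated a more limited question. The relay and the destination see independent outputs of the same channel, and the relay has a noiseless link of rate $R_0$ to the destination. At what rate $R_{\rm crit}$ does the capacity $C(R_0)$ first equal $C(\infty)$? Liu \cite[Theorem~1]{liu} answered this for all finite channels. He showed that $R_{\rm crit}$ is a certain conditional entropy $H(\ul Z|\ul Y)$, and that near this rate
\begin{equation}\label{e_liu}
R_{\rm crit}-R_0=O\bigl(\lambda^{1/10}\log^{6/5}\tfrac1\lambda\bigr),\qquad \lambda:=C(\infty)-C(R_0).
\end{equation}

In this paper we determine how the gap actually behaves. For every finite channel,
\begin{equation}\label{e_head}
R_{\rm crit}-R_0=a\sqrt\lambda+O\bigl(\lambda\log\tfrac1\lambda\bigr)\qquad\text{as }R_0\uparrow R_{\rm crit},
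\end{equation}
with an explicit $a\ge0$. If $a>0$, we give a single-letter expression that is correct to all orders in $\lambda$. If $a=0$ and the optimal input distribution is unique, we find the exact coefficient of $\lambda\log\frac1\lambda$. The orders $\sqrt\lambda$, $\lambda\log\frac1\lambda$ and $\lambda$ all occur. The full statement is Theorem~\ref{thm1} in Section~\ref{sec_main}.

Before \cite{liu}, Cover's question had been answered for Gaussian \cite{wbo,bai} and binary symmetric \cite{bwo} channels, and general converses had been derived from concentration \cite{zhang,wox} and reverse hypercontractivity \cite{lo}. The other work closest to ours is that of El Gamal, Gohari and Nair \cite{egn}. Their strengthened cutset bound determines $R_{\rm crit}$ without symmetry when the direct channel has full row rank, and it improves the earlier bounds for the binary symmetric channel. It has recently been extended to diamond networks \cite{gll}. We use their single-letterization in Section~\ref{sec_finish}, but their bound alone does not give the right coefficient of $\lambda\log\frac1\lambda$ (Example~\ref{ex_bsc}). The following subsections outline the three steps of our converse.

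\subsection{From Capacity Loss to Residual Entropy}
A code can save relay rate in two ways. It can move the input distribution away from the optimum, which typically saves an amount of first order at a loss of second order. This accounts for $a\sqrt\lambda$. It can also leave part of the relay's observation undescribed; we call the entropy of that part the residual entropy. Following \cite{liu}, we measure the loss by a relative entropy from a product output distribution. We center that distribution at the code's own average input. This separates the two mechanisms and shows that they draw on one budget.

\subsection{From Soft-Max to Hamming Distortion}
The observation that the loss dominates an expected soft-max is due to Liu \cite{liu}, who bounded the soft-max by convex geometry. Rate-distortion forms of this minoration appear in \cite{liu23} and, for Gaussian vectors, in \cite{liu26}. We bound it by a coupling built one coordinate at a time, a discrete analogue of the innovations process of filtering theory \cite{kailath}. The estimate is linear: a loss $\ell$ per letter locates the relay's observation up to $O(\ell n)$ errors.

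\subsection{Locating the Biased Coordinates}
The coefficient of $\lambda\log\frac1\lambda$ depends on the loss caused by one such error. An error may be cheaper at a coordinate where the code gives the relay extra knowledge of the input. There can be of order $\lambda n$ such biased coordinates, as many as there are errors, so counting them is not enough. We show that their positions are essentially determined by the codeword. Errors placed there then contribute $O(1)$ entropy each, rather than $\log\frac1\lambda$.

This step borrows ideas from coding theory. Good codes give little extrinsic information below their threshold \cite{pss}; area theorems combine well with influence inequalities \cite{kudekar}; and posteriors can be controlled through a second look at the channel \cite{rp}. Here the destination's output supplies the second look.

\section{Preliminary}
\subsection{Information Measures}
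Alphabets are finite, logarithms are natural, and $\|\cdot\|$ and $\dist$ refer to total variation. A conditional relative entropy such as $D(P_{A|B}\|R_{A|B})$ is averaged over the true law of the conditioning variables. We write $\langle P,f\rangle=\sum_xP(x)f(x)$. The positive constants $K,c$, and those in $O(\cdot)$, depend only on the channel and may change from line to line. In particular they never depend on the blocklength.

We use the inequalities of Pinsker and Fano, the Donsker--Varadhan inequality $\log\E_Pe^f\ge\E_Rf-D(R\|P)$, and Csisz\'ar's telescoping identity
\begin{equation}\label{e_cs}
H(A^n|V)-H(B^n|V)=\sum_{i}\bigl[H(A_i|V,A^{i-1},B_{i+1}^n)-H(B_i|V,A^{i-1},B_{i+1}^n)\bigr].
\end{equation}

\subsection{The Logarithmic Sobolev Inequality}
Let $f$ be a function of independent finite random variables whose nonzero atoms are all at least $w$. Let $f^{(j)}$ be its value after the $j$th variable is resampled. Then, with $K_w$ depending only on $w$,
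\begin{equation}\label{e_lsi}
\E\Bigl[f^2\log\frac{f^2}{\E f^2}\Bigr]\le K_w\sum_j\E(f-f^{(j)})^2 .
\end{equation}
This is the one-variable inequality together with tensorization; see \cite{dsc}.

\subsection{Hoffman's Bound}
Suppose that a linear system $A\pi=0$ has a solution in a probability simplex. Then every $\pi$ in the simplex is within distance $K_A\|A\pi\|$ of a solution in the simplex, where $K_A$ depends only on $A$ \cite{hoffman}.

\section{Lower Bounding the Soft-Max via a Sequential Coupling}
\begin{lem}\label{lem_min}
Let $Y_1,\dots,Y_n$ be independent with laws $\nu_1,\dots,\nu_n$. Let $\zeta$ be a finite random variable, and let $S_1,\dots,S_n$ and the real variable $b$ be functions of $\zeta$. Suppose that $|k_i|\le B$ and that, for all possible values $s\ne s'$ of $S_i$,
\[
\E\bigl(k_i(Y_i,s)-k_i(Y_i,s')\bigr)^2\ge\Delta>0 .
\]
Suppose also that $\E k_i(Y_i,s)=0$ for every possible $s$. Put
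\[
\rho(y^n):=\log\E\exp\Bigl(b+\sum_ik_i(y_i,S_i)\Bigr)-\E b .
\]
Then there is $\hat S^n$, jointly distributed with $\zeta$, such that
\[
I(\zeta;\hat S^n)\le\E\rho(Y^n),\qquad
\sum_i\PP[S_i\ne\hat S_i]\le\frac{8(B+1)}{\Delta}\,\E\rho(Y^n).
\]
\end{lem}
\begin{proof}
Let $\eta=1/(2B+2)$. Generate $\tilde Y_1,\dots,\tilde Y_n$ successively by
\[
\PP[\tilde Y_i=y\mid\zeta,\tilde Y^{i-1}]=\nu_i(y)(1+\eta u_i(y)),\qquad
u_i(y):=k_i(y,S_i)-\E[k_i(y,S_i)\mid\tilde Y^{i-1}].
\]
This is a probability vector, because $|u_i|\le2B$ and $\langle\nu_i,u_i\rangle=0$. Since $\E[u_i(y)|\tilde Y^{i-1}]=0$, the vector $\tilde Y^n$ has exactly the law of $Y^n$.

Set $v=\sum_i\E\langle\nu_i,u_i^2\rangle$. The chain rule and $D\le\chi^2$ give $I(\zeta;\tilde Y^n)\le\eta^2v$. Moreover,
\[
\sum_i\E k_i(\tilde Y_i,S_i)=\eta\sum_i\E\langle\nu_i,u_i\,k_i(\cdot,S_i)\rangle=\eta v .
\]
Apply the Donsker--Varadhan inequality with $R=P_{\zeta|\tilde Y^n=y^n}$ and average over $y^n$. This yields
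\[
\E\rho(Y^n)\ge\eta v-\eta^2v\ge\eta v/2\ge\eta^2v .
\]
Now sample $\hat S_i$ from $P_{S_i|\tilde Y^{i-1}}$ with fresh randomness. Then $I(\zeta;\hat S^n)\le I(\zeta;\tilde Y^n)\le\eta^2v$. Given $\tilde Y^{i-1}$, the variables $S_i$ and $\hat S_i$ are i.i.d. Hence
\[
\Delta\sum_i\PP[S_i\neq\hat S_i]\le\sum_i\E\bigl\langle\nu_i,(k_i(\cdot,S_i)-k_i(\cdot,\hat S_i))^2\bigr\rangle=2v\le\frac4\eta\,\E\rho(Y^n).\qedhere
\]
\end{proof}

\section{Capacity near the Critical Rate}
\subsection{The Relay Channel}
Let $(W_x)_{x\in\cX}$ be a channel with output alphabet $\cZ$, in which every output letter can occur. Let $w$ be its smallest nonzero entry. An encoder maps a uniform message to $X^n$. Given $X^n$, the variables $Y_1,Z_1,\dots,Y_n,Z_n$ are independent, with $Y_i,Z_i\sim W_{X_i}$. The relay sends $V=V(Z^n)$, which takes at most $e^{nR_0}$ values, and the decoder sees $(V,Y^n)$. The capacity $C(R_0)$ is the supremum of the message rates attainable with vanishing error probability. Compress-and-forward \cite{ceg,kim} gives
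\begin{equation}\label{e_cf}
C(R_0)\ge\max_{P_X,\,P_{\hat Z|Z}}\{I(X;Y,\hat Z):\ I(Z;\hat Z|Y)\le R_0\}.
\end{equation}

For an input law $P$, let $\Pi_P=\sum_xP(x)W_x\otimes W_x$ and $I(P)=I(X;Y,Z)$. Let $PW$ be the law of one output, and let $P^y$ be the posterior given that this output is $y$. Then $C^*:=C(\infty)=\max_PI(P)$. Denote the set of maximizers by $\cP^*$.

\subsection{The Optimal Output Distribution and Its Classes}
By the standard optimality conditions for capacity, all $P\in\cP^*$ have the same output law $Q=\Pi_P$, and
$\sigma(x):=C^*-D(W_x\otimes W_x\|Q)\ge0$ for all $x$. In particular $W_x\otimes W_x\ll Q$. For every $P$,
\begin{equation}\label{e_gold}
C^*-I(P)=\langle P,\sigma\rangle+D(\Pi_P\|Q).
\end{equation}

The notions of equivalent outputs and good inputs below are those of \cite{liu}.
\begin{defn}
Two letters $z,z'$ are \emph{equivalent} if $Q_{Y|Z=z}=Q_{Y|Z=z'}$. Write $\ul z$ for the class of $z$, $\cS$ for the set of classes, and $S=\ul Z$. An underlined law is the image of that law on classes. Put $r(z)=Q_Z(z)/Q_Z(\ul z)$. An input $x$ is \emph{good} if $W_x(z)=W_x(\ul z)r(z)$ for all $z$, and an input law is good if it is supported on good inputs. Let $\sH(P)$ be $H(\ul Z|\ul Y)$ under $\Pi_P$, and let $H^*$ be its value under $Q$.
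\end{defn}
If $P$ is good, then $\Pi_P(y,z)=\ul\Pi_P(\ul y,\ul z)r(y)r(z)$. Consequently $I(X;Y,S)=I(P)$ and $H(S|Y)=\sH(P)$.

For a class $s$, let
\[
\cX_s=\{x:W_x(s)>0\},\qquad N(s)=\{s':\ul Q(s,s')>0\},\qquad \cK_s=\{P_{X|S=s}:P\in\cP^*\}.
\]
Then $s\in N(s)$, and $s'\in N(s)$ whenever $\cX_s\cap\cX_{s'}\ne\emptyset$. The set $\cK_s$ is a linear image of $\cP^*$, so it is compact and convex. Each $\mu\in\cK_s$ satisfies $\mu W=Q_{Y|s}$. We say that $s$ and $s'$ \emph{overlap} if $Q(y|s)Q(y|s')>0$ for some $y$. Any two classes in $N(s)$ overlap, as one sees by taking $y\in s$.

\begin{defn}
For $s\ne s'$, $\mu\in\cK_s$ and $\mu'\in\cK_{s'}$, put
\[
\sd(\mu,\mu')=D(\mu\|\mu')-D(Q_{Y|s}\|Q_{Y|s'})\quad\text{if }\mu\ll\mu',
\]
and $\sd(\mu,\mu')=\infty$ otherwise. Let $\kappa_-$ be the infimum of $\sd$ over all such choices. Let $\kappa_+$ be the infimum over the choices in which $\mu$ and $\mu'$ come from the same $P\in\cP^*$. The channel is \emph{nested} if $\cX_s\cap\supp P\subseteq\cX_{s'}$ for some $P\in\cP^*$ and some $s\ne s'$.
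\end{defn}
Directly from the definition, $\kappa_-\le\kappa_+$; both are finite for nested channels and both are infinite otherwise. They are equal if $\cP^*$ is a singleton, which is the case whenever the $W_x\otimes W_x$ are linearly independent.

\begin{prop}\label{prop_str}
\begin{enumerate}
\item[(a)] {\rm(Liu \cite{liu}.)} Every $P\in\cP^*$ is good, and $Q(z,z)Q(z',z')>Q(z,z')^2$ whenever $\ul z\ne\ul z'$.
\item[(b)] Let $s\ne s'$ overlap. Let $\nu,\nu'$ be supported on $\cX_s,\cX_{s'}$, with $\nu W=Q_{Y|s}$ and $\nu'W=Q_{Y|s'}$. Then $\nu^y\ne(\nu')^y$ for some $y$ with $Q(y|s)Q(y|s')>0$.
\item[(c)] We have $\kappa_->0$. If $s'\in N(s)\setminus\{s\}$, $\mu\in\cK_s$ and $\mu'\in\cK_{s'}$, then
\begin{equation}\label{e_d}
\sd(\mu,\mu')=\sum_{y:\,Q(y|s)Q(y|s')>0}Q(y|s)\,D\bigl(\mu^y\|(\mu')^y\bigr).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(a) In $L^2(P)$, the functions $v_z(x)=W_x(z)/Q_Z(z)$ have mean one and inner products $Q(y,z)/(Q_Z(y)Q_Z(z))$. If $\ul z=\ul z'$, then $v_z-v_{z'}$ is orthogonal to both $v_z$ and $v_{z'}$, so it vanishes on $\supp P$. Thus $P$ is good. Equality in the Cauchy--Schwarz inequality for $v_z,v_{z'}$ makes them proportional, hence equal, and then $\ul z=\ul z'$.

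(b) Suppose not. Then $\nu$ and $\nu'$ charge a common input $x$, and $Q(y|s)/Q(y|s')=\nu(x)/\nu'(x)$ for all $y\in\supp W_x$. This support contains some $z\in s$ and some $z'\in s'$. Taking $y=z$ and $y=z'$ contradicts (a).

(c) If $\mu\ll\mu'$, then \eqref{e_d} is the chain rule. Otherwise take $y\in s$. Since $\mu$ is good, $\mu^y$ has the same support as $\mu$, so the term indexed by $y$ is infinite. The right side of \eqref{e_d} is lower semicontinuous on $\cK_s\times\cK_{s'}$, and it is positive by (b). If $s'\notin N(s)$, then $\sd=\infty$. Hence $\kappa_->0$.
\end{proof}

\subsection{Sharp Asymptotics for General Channels}\label{sec_main}
Define
\begin{align*}
G(\lambda)&:=H^*-\inf\{R_0\ge0:\ C(R_0)\ge C^*-\lambda\},\\
G_0(\lambda)&:=\max\{H^*-\sH(P):\ P\text{ good},\ I(P)\ge C^*-\lambda\}.
\end{align*}
Taking $\hat Z=S$ in \eqref{e_cf} shows that $G\ge G_0\ge0$. If $H^*=0$ then $G\equiv0$, so we assume $H^*>0$. Put
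\[
h(x):=\sum_{y,z}W_x(y)W_x(z)\log\frac1{\ul Q(\ul z|\ul y)},\qquad \cX^\circ:=\{x\text{ good}:\sigma(x)=0\},
\]
and, with the convention $0/0=0$,
\begin{equation}\label{e_a}
a:=\sup_{\supp P\subseteq\cX^\circ}\frac{\sqrt2\,(H^*-\langle P,h\rangle)}{\sqrt{\chi^2(\Pi_P\|Q)}} .
\end{equation}
Thus $a>0$ exactly when $h(x)<H^*$ for some $x\in\cX^\circ$. Since $\langle P,h\rangle=H^*$ on $\cP^*$, the case $a=0$ requires $h$ to be constant on the support of every optimal input law.

\begin{thm}\label{thm1}
For every finite channel $W$ with $H^*>0$, the following hold as $\lambda\downarrow0$.
\begin{enumerate}
\item[(i)] If $a>0$, then
\[
G(\lambda)=a\sqrt\lambda+O(\lambda),\qquad 0\le G(\lambda)-G_0(\lambda)\le e^{-c/\sqrt\lambda}.
\]
\item[(ii)] If $a=0$ and $W$ is nested, then
\[
\Bigl(\frac1{\kappa_+}-o(1)\Bigr)\lambda\log\frac1\lambda\le G(\lambda)\le\Bigl(\frac1{\kappa_-}+o(1)\Bigr)\lambda\log\frac1\lambda .
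\]
The two coefficients are positive and finite, and they agree if the optimal input law is unique.
\item[(iii)] If $a=0$ and $W$ is not nested, then $c\lambda\le G(\lambda)\le K\lambda\sqrt{\log(1/\lambda)}$. If moreover $Q$ has full support, then $G(\lambda)\le K\lambda$.
\end{enumerate}
In all cases $R_{\rm crit}=H^*$, and $R_{\rm crit}-R_0\le K\sqrt{C(\infty)-C(R_0)}$ for every $R_0\ge0$.
\end{thm}
\begin{proof}
A \emph{$\lambda$-scheme} consists of a blocklength $n$, a law of $X^n$ and a function $V(Z^n)$ such that $I(X^n;V,Y^n)\ge n(C^*-\lambda)$. Its \emph{residual entropy} is
\[
F:=\tfrac1nH(S^n|X^n,V),\qquad S_i=\ul Z_i .
\]
Suppose that $C(R_0)\ge C^*-\lambda$. By Fano's inequality, for each $\lambda'>\lambda$ there is a $\lambda'$-scheme with $H(V|Y^n)\le nR_0$. The function $G_0$ is right-continuous by compactness. It therefore suffices to prove the upper bounds for $H^*-\frac1nH(V|Y^n)$, uniformly over $\lambda$-schemes.

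For small $\lambda$ we shall attach to each $\lambda$-scheme a number $\ell\in[0,\lambda]$, and prove
\begin{align}
H^*-\tfrac1nH(V|Y^n)&\le G_0(\lambda-\ell)+F+K\ell&&\text{(Lemma~\ref{lem_split})},\label{e_m1}\\
F&\le K\ell\log(1/\ell)&&\text{(Lemma~\ref{lem_loc})},\label{e_m2}\\
G_0(\lambda)&=a\sqrt\lambda+O(\lambda)&&\text{(Lemma~\ref{lem_G0})},\label{e_m3}\\
G_0(\lambda-\ell)&\le\bigl(1-\tfrac{\ell}{3\lambda}\bigr)G_0(\lambda)&&\text{(Lemma~\ref{lem_G0})}.\label{e_m4}
\end{align}
If $a>0$, these bound the right side of \eqref{e_m1} by
\[
G_0(\lambda)+\sup_{\ell>0}\Bigl\{K\ell\log\frac1\ell-\frac{c\ell}{\sqrt\lambda}\Bigr\}
=G_0(\lambda)+K\exp\Bigl(-1-\frac c{K\sqrt\lambda}\Bigr),
\]
which proves (i). If $a=0$, the right side of \eqref{e_m1} is at most $F+K\lambda$. The upper bounds in (ii) and (iii) then follow from Lemma~\ref{lem_F}, and the lower bounds are proved in Appendix~\ref{app_ach}. The last assertion follows from (i)--(iii) and $0\le G\le H^*$.
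\end{proof}

Each of the three cases occurs. The computations are in Appendix~\ref{app_ex}.
\begin{example}\label{ex_z}
For the Z-channel $W_0=(1,0)$, $W_1=(\frac12,\frac12)$, we have $a\approx0.647$. Hence $\frac12$ is the best exponent that can replace $\frac1{10}$ in \eqref{e_liu}.
\end{example}
\begin{example}\label{ex_bsc}
For the binary symmetric channel with crossover probability $p\in(0,\frac12)$, put $\tilde p=2p(1-p)$ and $b=(1-2p)\log\frac{1-\tilde p}{\tilde p}$. Then
\[
G(\lambda)\sim\frac1\kappa\,\lambda\log\frac1\lambda,\qquad \kappa=(1-2p)\Bigl(\log\frac{1-p}p-b\Bigr).
\]
The bound of \cite[Proposition~1]{egn} allows a gap in which $\kappa$ is replaced by the strictly smaller number $\kappa'=-\log(pe^b+(1-p)e^{-b})$. For $p=0.1$, $\kappa\approx0.787$ and $\kappa'\approx0.504$. That bound is therefore not tight for $R_0$ slightly below $R_{\rm crit}$.
\end{example}
\begin{example}\label{ex_tw}
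If $\cX=\cZ=\mathbb Z/3\mathbb Z$ and $W_x$ is uniform on $\{x,x+1\}$, then $G(\lambda)=\Theta(\lambda)$.
\end{example}
\begin{rem}
Two finer questions are not settled here. One is the exact coefficient in (ii) when $\kappa_-<\kappa_+$. The other is whether the factor $\sqrt{\log(1/\lambda)}$ in (iii) can be removed when $Q$ has zeros.
\end{rem}

\subsection{Splitting the Loss}
From now on we fix a $\lambda$-scheme, with $\lambda$ below a threshold depending only on $W$. Let $\bar P=\frac1n\sum_iP_{X_i}$. The $n$-letter form of \eqref{e_gold} gives
\begin{equation}\label{e_budget}
n\langle\bar P,\sigma\rangle+D(P_{Y^nZ^n}\|Q^{\otimes n})+I(X^n;Z^n|V,Y^n)=nC^*-I(X^n;V,Y^n)\le n\lambda .
\end{equation}
Define $J(P):=\langle P,\sigma\rangle+D(\ul\Pi_P\|\ul Q)$. This function is convex, and it equals $C^*-I(P)$ for good $P$. Put
\begin{equation}\label{e_ell}
\bar Q(y,z):=\ul\Pi_{\bar P}(\ul y,\ul z)r(y)r(z),\qquad
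n\ell:=D(P_{Y^nZ^n}\|\bar Q^{\otimes n})+I(X^n;Z^n|V,Y^n).
\end{equation}
The ratio $\bar Q/Q$ depends only on classes, so \eqref{e_budget} becomes
\begin{equation}\label{e_split}
J(\bar P)+\ell\le\lambda .
\end{equation}
In particular $\|\bar Q-Q\|=O(\sqrt\lambda)$, and $\bar Q$ and $Q$ have the same support.

\begin{lem}\label{lem_split}
Inequality \eqref{e_m1} holds.
\end{lem}
\begin{proof}
Put $n\theta=H(V|S^n,Y^n)$, so that $H(V|Y^n)=H(S^n|Y^n)-H(S^n|V,Y^n)+n\theta$. By \eqref{e_ell},
\begin{align*}
H(S^n|Y^n)&=n\sH(\bar P)-D(P_{S^n|Y^n}\|\bar Q_{S|Y}^{\otimes n})\ge n\sH(\bar P)-n\ell,\\
H(S^n|V,Y^n)&=nF+I(X^n;S^n|V,Y^n)\le nF+n\ell .
\end{align*}
Therefore
\begin{equation}\label{e_rate}
\tfrac1nH(V|Y^n)\ge\sH(\bar P)+\theta-F-2\ell .
\end{equation}
It remains to replace $\bar P$ by a good law. Let $m$ be the $\bar P$-mass of the inputs that are not good. We first show that
\begin{equation}\label{e_bad}
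m\le K(\ell+\sqrt{\ell\theta}).
\end{equation}

Fix $z_0$, and let $g(z)=1\{z=z_0\}-r(z_0)1\{\ul z=\ul z_0\}$. On each class, $g$ has mean zero under $r$. Put $g_i=\langle W_{X_i},g\rangle$ and
\[
A_i=\E[g(Z_i)|V,S^n,Z^{i-1}],\quad A_i'=\E[g(Z_i)|V,S^n,Z^{i-1},X^n],\quad A_i''=\E[g(Y_i)|Z^n].
\]
Write $|\xi|^2=\frac1n\sum_i\E\xi_i^2$. The law $\bar Q_{Y|Z=z}$ depends only on $\ul z$ and gives $g$ mean zero. Pinsker's inequality and the chain rule therefore give
\begin{align*}
cn|A'-A|^2&\le I(X^n;Z^n|V,S^n)\le I(X^n;Z^n|V,Y^n)+D(P_{Y^n|Z^n}\|\bar Q_{Y|Z}^{\otimes n})\le n\ell,\\
cn|A''|^2&\le D(P_{Y^n|Z^n}\|\bar Q_{Y|Z}^{\otimes n})\le n\ell,\\
cn|A|^2&\le D(P_{Z^n|VS^nY^n}\|\bar Q_{Z|S}^{\otimes n})=D(P_{Z^n|S^nY^n}\|\bar Q_{Z|S}^{\otimes n})+n\theta\le n(\ell+\theta).
\end{align*}
Since $A_i$ is a function of $Z^n$ and $A_i''=\E[g_i|Z^n]$,
\[
\E g_i^2=\E[g_i\,g(Z_i)]=\E[g_iA_i']=\E[g_i(A_i'-A_i)]+\E[A_i''A_i].
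\]
By Cauchy--Schwarz, $\frac1n\sum_i\E g_i^2\le K(\ell+\sqrt{\ell\theta})$. An input $x$ fails to be good exactly when $\langle W_x,g\rangle\neq0$ for some $z_0$. Summing over $z_0$ proves \eqref{e_bad}. As $\theta\le\log|\cZ|$, we also have $m=O(\sqrt\lambda)$.

Next we find a good $P$ with
\begin{equation}\label{e_round}
J(P)\le J(\bar P),\qquad\|\ul\Pi_P-\ul\Pi_{\bar P}\|\le Km .
\end{equation}
Fix $P^*\in\cP^*$, put $t=\|\ul\Pi_{\bar P}-\ul Q\|$, and let $P_g$ be $\bar P$ conditioned on the good inputs. Suppose that $m<t$. Within distance $2t$ of $\ul Q$, the gradient of $D(\cdot\|\ul Q)$ along the simplex on $\supp\ul Q$ is $O(t)$. Since $J(\bar P)\ge2t^2$, for some constant $K_1\ge1$ we get
\[
J(P_g)\le\frac{J(\bar P)}{1-m}+Kmt\le\Bigl(1+\frac{K_1m}t\Bigr)J(\bar P).
\]
If $t\le K_1m$, take $P=P^*$. Otherwise take $P=(1-\omega)P_g+\omega P^*$ with $\omega=K_1m/t$; convexity gives $J(P)\le(1-\omega^2)J(\bar P)$. In both cases \eqref{e_round} holds.

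Conditional entropy is Lipschitz near $\ul Q$ among laws with the same support. By \eqref{e_bad} and \eqref{e_round},
\[
\sH(\bar P)+\theta\ge\sH(P)-K\ell-K\sqrt{\ell\theta}+\theta\ge\sH(P)-K'\ell .
\]
Finally $\sH(P)\ge H^*-G_0(\lambda-\ell)$ by \eqref{e_split}. Substitute these bounds in \eqref{e_rate}.
\end{proof}

\subsection{Locating the Relay's Observation}
\begin{lem}\label{lem_loc}
There is $\hat S^n$, jointly distributed with $(X^n,Z^n)$, such that
\[
I(S^n;\hat S^n|X^n,V)\le n\ell,\qquad\sum_i\PP[S_i\ne\hat S_i]\le Kn\ell,\qquad\sum_iH(S_i|\hat S_i)\le Kn\ell\log\tfrac1\ell .
\]
In particular \eqref{e_m2} holds.
\end{lem}
\begin{proof}
Condition on $(X^n,V)=(x^n,v)$, and let $p$ be the law of $Z^n$. Then $Y^n$ is independent of $Z^n$ and has law $\bigotimes_iW_{x_i}$. Let $q_{y^n}$ be the law of $Z^n$ under $\bar Q^{\otimes n}$, given $Y^n=y^n$ and $V(Z^n)=v$. For $y$ and $s$ that are possible under $x_i$, define
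\[
k_i(y,s)=\log\bar Q(s|y)-\E\log\bar Q(s|Y_i).
\]
These functions are bounded by $K$. Let $z\in s$ and $z'\in s'$ lie in $\supp W_{x_i}$, with $s\ne s'$. The values of $k_i(\cdot,s)-k_i(\cdot,s')$ at $z$ and at $z'$ differ by
\[
\log\frac{\bar Q(z,z)\bar Q(z',z')}{\bar Q(z,z')^2}\ge c,
\]
by Proposition~\ref{prop_str}(a) and because $\bar Q$ is close to $Q$. So Lemma~\ref{lem_min} applies with $\zeta=Z^n$ and with $B,\Delta$ depending only on $W$.

On $\supp p$ we can write
\[
f(z^n):=\log\frac{q_{y^n}(z^n)}{p(z^n)}=b(z^n)+\sum_ik_i(y_i,\ul z_i)+b'(y^n)
\]
for suitable functions $b,b'$. Use this $b$ in Lemma~\ref{lem_min}. Since $\E_pe^f\le1$,
\[
D(p\|q_{y^n})\ge\log\E_pe^f-\E_pf=\rho(y^n)-\sum_i\E_pk_i(y_i,S_i).
\]
The last sum has mean zero over $Y^n$. The average of the left side over $(X^n,V,Y^n)$ is
\[
I(X^n;Z^n|V,Y^n)+D(P_{Z^n|VY^n}\|\bar Q^{\otimes n}_{Z^n|VY^n})\le n\ell .
\]
Lemma~\ref{lem_min} now gives the first two claims. The third follows from Fano's inequality and concavity. Finally, $nF\le I(S^n;\hat S^n|X^n,V)+\sum_iH(S_i|\hat S_i)$.
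\end{proof}

\section{The Coefficient of $\lambda\log(1/\lambda)$}
\subsection{Biased Coordinates}
For $i\in[n]$ and $T\subseteq[n]\setminus\{i\}$, define the \emph{bias}
\[
d_{i,T}:=\dist\bigl(P_{X_i|Z^n,Y_T},\,\cK_{S_i}\bigr).
\]
It is a function of $(Z^n,Y_T)$ with values in $[0,1]$. Given $\epsilon\in(0,1)$, put
\[
f_{i,T}=\min\{1,(2d_{i,T}/\epsilon-1)_+\},\qquad
\beta_{i,T}=\E[f_{i,T}^2|X^n],\qquad
B_{i,T}=\E\Bigl[f_{i,T}^2\log\frac e{\beta_{i,T}}\Bigr].
\]
Thus $B_{i,T}$ measures how surprising a bias at $i$ is to an observer who knows the codeword. Let $\E_t$ denote the average over a set $T$ that contains each $j\ne i$ independently with probability $t$. Set
\[
\phi(t)=\frac1n\sum_i\E_t\E d_{i,T}^2,\qquad B(t)=\frac1n\sum_i\E_tB_{i,T}.
\]
We shall also use i.i.d.\ uniform variables $\tau_1,\dots,\tau_n$ on $[0,1]$, independent of everything else, and the sets $T_i=\{j:\tau_j<\tau_i\}$. Given $\tau_i=t$, the set $T_i$ has the law just described.

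\begin{lem}\label{lem_area}
$\int_0^1\phi(t)\,dt\le K\lambda$.
\end{lem}
\begin{proof}
We claim that every input law $\pi$ satisfies
\begin{equation}\label{e_hof}
\sum_z(\pi W)(z)\dist(\pi^z,\cK_{\ul z})^2\le K\Bigl[\langle\pi,\sigma\rangle+\sum_z(\pi W)(z)D(\pi^zW\|Q_{Y|Z=z})\Bigr].
\end{equation}
Split $\cZ$ into the connected components of the graph $\{Q(y,z)>0\}$. Each $W_x$ is supported on one component, so $\cX$ splits accordingly. Both sides of \eqref{e_hof} are averages over the components, with the same weights. We may thus assume that $\pi$ is supported on one part $\cX'$, with outputs in $\cZ'$.

On the simplex over $\cX'$, consider the linear system
\[
\langle\tilde\pi,\sigma\rangle=0,\qquad\Pi_{\tilde\pi}(y,z)=Q(y|z)\,(\tilde\pi W)(z)\quad\text{for all }y,z.
\]
For $P^*\in\cP^*$, the law $P^*(\cdot|\cX')$ is a solution. For any solution $\tilde\pi$, the law $\tilde\pi W$ is stationary for the irreducible kernel $Q_{Y|Z}$ on $\cZ'$. Hence $\Pi_{\tilde\pi}=Q(\cdot|\cZ'\times\cZ')$. By \eqref{e_gold}, replacing $P^*(\cdot|\cX')$ with $\tilde\pi$ inside $P^*$ gives another element of $\cP^*$. It follows that $\tilde\pi^z\in\cK_{\ul z}$ for $z\in\cZ'$. By the bounds of Hoffman and Pinsker, some solution has $\|\pi-\tilde\pi\|^2$ at most $K$ times the bracket in \eqref{e_hof}. Also $\|\pi^z-\tilde\pi^z\|\le2\|\pi-\tilde\pi\|/(\tilde\pi W)(z)\le K\|\pi-\tilde\pi\|$. This proves \eqref{e_hof}.

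Apply \eqref{e_hof} to the law of $X_i$ given $(Z_{[n]\setminus\{i\}},Y_T)$. Taking expectations,
\[
\E d_{i,T}^2\le K\bigl[\E\sigma(X_i)+D(P_{Y_i|Z^nY_T}\|Q_{Y|Z})\bigr].
\]
Put $T=T_i$ and sum over $i$. For fixed $\tau$, the divergences add up to $D(P_{Y^n|Z^n}\|Q_{Y|Z}^{\otimes n})$. Now use \eqref{e_budget} and average over $\tau$.
\end{proof}

The next estimate is the key to the exact coefficient, because its right side has no factor $\log\frac1\lambda$.

\begin{lem}\label{lem_ls}
For $\epsilon,\eta\in(0,1)$, we have $\int_0^{1-\eta}B(t)\,dt\le K\lambda/(\epsilon^2\eta)$.
\end{lem}
\begin{proof}
Fix $i$ and $T$, and drop the index $i$. For $j\ne i$, put
\[
\Delta_j=\E d_{T\cup\{j\}}^2-\E d_{T\setminus\{j\}}^2 .
\]
Posteriors form a martingale and the distance to $\cK_{S_i}$ is convex. Hence
$\E[d_{T\cup\{j\}}|Z^n,Y_{T\setminus\{j\}}]\ge d_{T\setminus\{j\}}\ge0$, and therefore
\begin{equation}\label{e_sub}
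\E\bigl(d_{T\cup\{j\}}-d_{T\setminus\{j\}}\bigr)^2\le\Delta_j .
\end{equation}
Displaying only the observations at $j$, write $d_{T\setminus\{j\}}=g_1(Z_j)$ and $d_{T\cup\{j\}}=g_2(Z_j,Y_j)$. The function $g_2$ is symmetric, because both observations come through $W$. Let $Y_j'$ be a third conditionally independent output at $j$. The three outputs are exchangeable given all other variables. So \eqref{e_sub} and the triangle inequality give
\[
\E\bigl(g_1(Z_j)-g_1(Y_j)\bigr)^2\le4\Delta_j,\qquad
\E\bigl(g_2(Z_j,Y_j)-g_2(Z_j,Y_j')\bigr)^2\le4\Delta_j .
\]
The first bound passes through $g_2(Z_j,Y_j)$ and the second through $g_1(Z_j)$. Whether or not $j\in T$, resampling one observation at $j$ given $X^n$ thus changes $d_T$ by at most $4\Delta_j$ in mean square.

Given $X^n$, the coordinates of $(Z^n,Y_T)$ are independent, so \eqref{e_lsi} applies to $f=f_T$. This is a $(2/\epsilon)$-Lipschitz function of $d_T$. Resampling $Z_i$ contributes at most $2\E f^2$. Moreover,
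\[
\E f^2\le\E[f^2\log(e/f^2)]\le\PP[f>0]\le4\epsilon^{-2}\E d_T^2 .
\]
Writing $\log(e/\beta_T)=\log(f^2/\beta_T)+\log(e/f^2)$, we conclude that
\[
B_T\le K\epsilon^{-2}\Bigl(\E d_T^2+\sum_{j\ne i}\Delta_j\Bigr).
\]
Differentiating the product measure gives $\frac d{dt}\E_t\E d_T^2=\E_t\sum_{j\neq i}\Delta_j\ge0$. Hence $B(t)\le K\epsilon^{-2}(\phi(t)+\phi'(t))$, and $\phi$ is nondecreasing. Lemma~\ref{lem_area} then gives $\phi(1-\eta)\le K\lambda/\eta$. Integrate over $[0,1-\eta]$.
\end{proof}

\subsection{The Cost of One Error}
Consider any law of $(S,X,Y)$ of the form $p(s)\nu_s(x)W_x(y)$, with $\nu_s$ supported on $\cX_s$. For $p(s)>0$, define
\[
L(s)=\log\frac{p(N(s))}{p(s)},\qquad\delta_s=\dist(\nu_s,\cK_s),\qquad
\gamma_s=p(s)\sum_y(\nu_sW)(y)\,D(\nu_s^y\|P_{X|Y=y}).
\]
Then $\sum_s\gamma_s=I(X;S|Y)$. Put
\[
\gamma=I(X;S|Y)+D(P_{Y|S}\|Q_{Y|S}),\qquad\Gamma=\gamma+\sum_sp(s)\delta_s^2 .
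\]
All classes that are possible under $X$ lie in $N(S)$. Comparing $P_{S|X}$ with $p$ conditioned on those classes gives
\begin{equation}\label{e_HL}
H(S|X)\le\E L(S).
\end{equation}

\begin{lem}\label{lem_one}
\begin{enumerate}
\item[(a)] There is $K_0$ such that $\min\{p(s),p(s')\}\le K_0\gamma$ whenever $s\ne s'$ overlap. Consequently $\E\min\{L(S),\Lambda\}\le K\Lambda\gamma$ for $\Lambda\ge1$.
\item[(b)] For $0<k<\kappa_-$ and $M<\infty$ there are $\epsilon\in(0,1)$ and $\Lambda_0$ with the following property. If $L(s)\ge\Lambda_0$, $\delta_s\le2\epsilon$ and $\Gamma\le Mp(s)$, then $\gamma_s\ge kp(s)$.
\item[(c)] If $W$ is not nested, there is $\epsilon_0>0$ such that $p(s)L(s)\le K\gamma$ whenever $\delta_s\le2\epsilon_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $p_0=\min\{p(s),p(s')\}$. Choose an event, depending only on $S$ and fresh randomness, that has probability $2p_0$ and on which $S$ is uniform on $\{s,s'\}$. Conditioning on its indicator cannot increase $I(X;S|Y)$, and the second term of $\gamma$ is linear in $p$. So $\gamma\ge2p_0\gamma'$, where $\gamma'$ is the value of $\gamma$ for the uniform law on $\{s,s'\}$. The quantity $\gamma'$ is a continuous function of $(\nu_s,\nu_{s'})$ on a compact set, and it has no zero by Proposition~\ref{prop_str}(b). This proves the first claim. The second follows from
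\[
p(s)\min\{L(s),\Lambda\}\le\min\{p(N(s)\setminus\{s\}),\Lambda p(s)\}\le\Lambda\sum_{s'\in N(s)\setminus\{s\}}\min\{p(s),p(s')\}.
\]

(b) Suppose not. Then there is a sequence of laws with $L(s)\to\infty$, $\delta_s\to0$, $\Gamma\le Mp(s)$ and $\gamma_s<kp(s)$. Along a subsequence $s$ is fixed, and $p(s)/p(s')\to0$ for a fixed $s'\in N(s)\setminus\{s\}$. Then $\delta_{s'}^2\le Mp(s)/p(s')\to0$. We may therefore assume that $\nu_s\to\mu\in\cK_s$ and $\nu_{s'}\to\mu'\in\cK_{s'}$.

Let $Q(y|s')>0$. Any other class $s''$ that contributes to $\PP[Y=y]$ has $Q(y|s'')>0$, so it overlaps $s'$. Part (a) then gives $p(s'')=o(p(s'))$. Hence $P_{X|Y=y}\to(\mu')^y$. By lower semicontinuity and \eqref{e_d}, $\liminf\gamma_s/p(s)\ge\sd(\mu,\mu')\ge\kappa_-$, a contradiction.

(c) By compactness there is $\epsilon_0>0$ such that, for all $s\ne s'$, each $\mu\in\cK_s$ gives mass at least $3\epsilon_0$ to some input outside $\cX_{s'}$. That input is good and lies in $\cX_s$.

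Let $\delta_s\le2\epsilon_0$ and $L(s)>0$, and let $s'$ maximize $p$ on $N(s)\setminus\{s\}$. Then
\begin{equation}\label{e_Ls}
L(s)\le\log\bigl(1+|\cS|\,p(s')/p(s)\bigr).
\end{equation}
Fix a large constant $K_2\ge K_0$. If $p(s')\le K_2\gamma$, the claim follows from \eqref{e_Ls}. Otherwise, by (a), every class in $N(s)\setminus\{s'\}$ has mass at most $K_0\gamma$. This includes $s$ itself.

Choose a good $x\in\cX_s\setminus\cX_{s'}$ with $\nu_s(x)\ge\epsilon_0$, and any $y\in s$. Only classes in $N(s)\setminus\{s'\}$ are possible under $x$, so $\PP[X=x]\le K\gamma$. Since $D(\nu_{s'}W\|Q_{Y|s'})\le1/K_2$, we have $\PP[Y=y]\ge cp(s')$ when $K_2$ is large. Thus $P_{X|Y}(x|y)\le K\gamma/p(s')$. The inequality $D(\pi\|\pi')\ge\pi(x)\log\frac1{\pi'(x)}-\log2$, applied to the term of $\gamma_s$ indexed by $y$, gives
\[
\gamma\ge\epsilon_0w\,p(s)\log\frac{p(s')}{K\gamma}-p(s)\log2 .
\]
Hence $p(s)\log(p(s')/\gamma)\le K\gamma$. Add $p(s)\log(\gamma/p(s))\le\gamma$, and use \eqref{e_Ls} together with $p(s)\le K_0\gamma\le p(s')$.
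\end{proof}

\subsection{Bounding the Residual Entropy}\label{sec_finish}
Call $(i,T,U)$ \emph{admissible} if $i\notin T$ and $U$ is a function of $(Z^n,Y_T)$ and independent randomness. Given $U$, the triple $(S_i,X_i,Y_i)$ has a law of the form just considered. This defines $p$, $\gamma$, $\Gamma$, $L=L(S_i)$ and $\delta=\delta_{S_i}$ as random objects. Put
\[
\cost(U):=I(X^n;S_i|U,Y_i)+D(P_{Y_i|US_i}\|Q_{Y|S}).
\]
Since $\nu_{S_i}=\E[P_{X_i|Z^nY_T}|U,S_i]$, convexity gives $\delta\le\E[d_{i,T}|U,S_i]$. Therefore
\begin{equation}\label{e_gam}
\E\gamma\le\cost(U),\qquad\E\Gamma\le\cost(U)+\E d_{i,T}^2 .
\end{equation}

\begin{lem}\label{lem_bias}
For an admissible triple, $\E[L\,1\{\delta>2\epsilon\}]\le K\epsilon^{-1}(\cost(U)+B_{i,T})$.
\end{lem}
\begin{proof}
Write $f=f_{i,T}$ and $\beta=\beta_{i,T}$. On $\{\delta>2\epsilon\}$ we have $\PP[d_{i,T}\ge\epsilon|U,S_i]\ge\epsilon$. The left side is thus at most $\epsilon^{-1}\E[f^2L]$. Define
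\[
q=\frac{p(S_i)Q(Y_i|S_i)}{\sum_sp(s)Q(Y_i|s)},\qquad\alpha=P_{S_i|X^nU}(S_i|X^n,U).
\]
If $Y_i=Z_i$, then $Q(Y_i|s)\ge c$ for all $s\in N(S_i)$, so $L\le\log(K/q)$. Given $(X^n,Z^n,Y_T,U)$, this event has probability at least $w$. As $q\le1$ always,
\begin{equation}\label{e_three}
w\,\E[f^2L]\le\E\Bigl[f^2\log\frac\alpha q\Bigr]+\E\Bigl[f^2\log\frac\beta\alpha\Bigr]+\E\Bigl[f^2\log\frac K\beta\Bigr].
\end{equation}
Bayes' rule gives
\[
\cost(U)=\E\log\frac\alpha q+\E\,D\Bigl(P_{Y_i|U}\Bigm\|\sum_sp(s)Q_{Y|s}\Bigr)\ge\E\log\frac\alpha q .
\]
Given $(X^n,U)$, the variable $S_i$ is independent of $Y_i$, so $\E[q/\alpha]\le1$. The nonnegative variable $\log\frac\alpha q-1+\frac q\alpha$ therefore has mean at most $\cost(U)$. Hence the first term on the right of \eqref{e_three} is at most $\cost(U)+\E f^2$. The second is at most $\E[\beta/\alpha]\le|\cS|\,\E\beta=|\cS|\,\E f^2$, because $\beta$ is a function of $X^n$. The third is at most $KB_{i,T}$. Finally, $\E f^2\le B_{i,T}$.
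\end{proof}

\begin{lem}\label{lem_F}
The following hold uniformly over $\lambda$-schemes as $\lambda\downarrow0$.
\begin{enumerate}
\item[(a)] $F\le(1/\kappa_-+o(1))\lambda\log\frac1\lambda$.
\item[(b)] If $W$ is not nested, then $F\le K\lambda\sqrt{\log(1/\lambda)}$.
\item[(c)] If $W$ is not nested and $Q$ has full support, then $F\le K\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\tau$, and let $E_i=\{j:\tau_j>\tau_i\}$ and $U_i=(V,S_{E_i},Y_{T_i})$. These are the auxiliary variables of \cite{egn}, taken in a random order. Each triple $(i,T_i,U_i)$ is admissible, and
\[
\cost(U_i)=H(S_i|U_i)-H(Y_i|U_i)-H(S_i|X^n,V,S_{E_i})-\E\log Q(Y_i|S_i).
\]
By \eqref{e_cs} and \eqref{e_budget},
\begin{equation}\label{e_costsum}
\sum_i\cost(U_i)=I(X^n;S^n|V,Y^n)+D(P_{Y^n|VS^n}\|Q_{Y|S}^{\otimes n})\le n\lambda .
\end{equation}

Fix $\eta\in(0,1)$. For a quantity $\xi$ that takes the value $\xi_i$ on the $i$th triple, write
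$\mathbf E\xi=\frac1n\sum_i\E[\xi_i1\{\tau_i\le1-\eta\}]$, where we now average over $\tau$ too. From \eqref{e_gam}, \eqref{e_costsum} and Lemmas~\ref{lem_area}, \ref{lem_ls} and~\ref{lem_bias},
\begin{equation}\label{e_avg}
\mathbf E\gamma\le\lambda,\qquad\mathbf E\Gamma\le K\lambda,\qquad\mathbf E[L\,1\{\delta>2\epsilon\}]\le\frac{K\lambda}{\epsilon^3\eta}.
\end{equation}
Expand $H(S^n|X^n,V)$ in the order of decreasing $\tau_i$. The initial block $E=\{i:\tau_i>1-\eta\}$ contributes
\[
H(S_E|X^n,V)\le I(S^n;\hat S^n|X^n,V)+\sum_{i\in E}H(S_i|\hat S_i),
\]
with $\hat S^n$ from Lemma~\ref{lem_loc}. Each later index contributes $H(S_i|X^n,U_i)\le H(S_i|X_i,U_i)$. Averaging over $\tau$ and using \eqref{e_HL}, we obtain
\begin{equation}\label{e_FL}
F\le\mathbf EL+\lambda+K\eta\lambda\log\tfrac1\lambda .
\end{equation}

(a) Take $k,M,\epsilon,\Lambda_0$ as in Lemma~\ref{lem_one}(b), and let $\Lambda\ge\max\{\Lambda_0,1\}$. If $L(s)>\Lambda$, then $p(s)\le\gamma_s/k$, or $p(s)<\Gamma/M$, or $\delta_s>2\epsilon$. By \eqref{e_avg},
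\[
u:=\mathbf E\,1\{L>\Lambda\}\le\Bigl(\frac1k+\frac KM+\frac K{\epsilon^3\eta\Lambda}\Bigr)\lambda .
\]
Since $\mathbf Ee^L\le|\cS|$, Jensen's inequality gives $\mathbf E[L\,1\{L>\Lambda\}]\le u\log(|\cS|/u)$. Lemma~\ref{lem_one}(a) gives $\mathbf E[L\,1\{L\le\Lambda\}]\le K\Lambda\lambda$. Thus \eqref{e_FL} yields
\[
\limsup_{\lambda\downarrow0}\ \sup_{\lambda\text{-schemes}}\frac F{\lambda\log(1/\lambda)}\le\frac1k+\frac KM+\frac K{\epsilon^3\eta\Lambda}+K\eta .
\]
Let $\Lambda\to\infty$, and then let $M\to\infty$, $\eta\downarrow0$ and $k\uparrow\kappa_-$.

(b) Lemma~\ref{lem_one}(c) and \eqref{e_avg} with $\epsilon=\epsilon_0$ give $\mathbf EL\le K\lambda/\eta$. Take $\eta=(\log\frac1\lambda)^{-1/2}$ in \eqref{e_FL}.

(c) Put $U=(V,\hat S^n)$. By Lemma~\ref{lem_loc}, $nF\le n\lambda+H(S^n|U)$. This entropy and the probabilities $\PP[S_i\ne\hat S_i]$ depend only on the law of $(Z^n,\hat S^n)$. Keeping that law, redraw $\hat S^n$ from $Z^n$ with independent randomness. Then
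\[
I(X^n;Z^n|U,Y^n)\le I(X^n;Z^n|V,Y^n)\le n\lambda .
\]
Because $Q$ has full support, we also have
\[
I(Y^n;Z^n|U)\le\E\log\frac{P_{Y^n|Z^n}(Y^n|Z^n)}{\prod_iQ(Y_i|\hat S_i)}\le n\lambda+K\sum_i\PP[S_i\ne\hat S_i]\le Kn\lambda .
\]
Adding the two bounds gives $I(X^n;S^n|U)\le Kn\lambda$.

Now take $U_i=(U,S^{i-1})$, which is admissible with any $T\not\ni i$. Since $Y_i$ is independent of $(U_i,S_i)$ given $X^n$,
\[
\sum_i\cost(U_i)\le I(X^n;S^n|U)+\sum_iD(P_{Y_i|Z^n}\|Q_{Y|Z})\le Kn\lambda .
\]
Here $N(s)=\cS$ for all $s$, so $H(S_i|U_i)=\E L$. Lemmas~\ref{lem_one}(c) and~\ref{lem_bias} with $\epsilon=\epsilon_0$ give $H(S_i|U_i)\le K(\cost(U_i)+B_{i,T})$. Apply $\E_t$, average over $t\in[0,\frac12]$, and sum over $i$. By Lemma~\ref{lem_ls}, $H(S^n|U)\le Kn\lambda$.
\end{proof}

\appendix
\section{The Function $G_0$}
\begin{lem}\label{lem_G0}
The number $a$ is finite, and \eqref{e_m3} and \eqref{e_m4} hold for small $\lambda$ and $0\le\ell\le\lambda$.
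\end{lem}
\begin{proof}
The numerator in \eqref{e_a} is a linear function of $\Pi_P-Q$, and the denominator is a norm of $\Pi_P-Q$. These vectors generate a polyhedral cone, so the supremum is finite and attained. For every $P$,
\[
0\le\langle P,h\rangle-\sH(P)\le D(\ul\Pi_P\|\ul Q)\le J(P),
\]
because the difference is a conditional relative entropy. Near $Q$ we have $D(\cdot\|Q)=\frac12\chi^2+O((\chi^2)^{3/2})$.

Let $P$ be good with $J(P)\le\lambda$. Then $\sqrt{\chi^2(\Pi_P\|Q)}\le\sqrt{2\lambda}+O(\lambda)$, and $P$ has mass $O(\lambda)$ outside $\cX^\circ$. Conditioning $P$ on $\cX^\circ$ changes the numerator and the denominator in \eqref{e_a} by $O(\lambda)$. Hence $G_0(\lambda)\le a\sqrt\lambda+O(\lambda)$. For the reverse inequality we may assume $a>0$. Mix a maximizer $P$ of \eqref{e_a} into $P^*\in\cP^*$ with weight $\sqrt{2\lambda/\chi^2(\Pi_P\|Q)}-K\lambda$. The mixture has $J\le\lambda$ for a suitable $K$, and it saves at least $a\sqrt\lambda-O(\lambda)$. This proves \eqref{e_m3}.

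The set $\{(\ul\Pi_P-\ul Q,\langle P,\sigma\rangle):P\text{ good}\}$ is a polytope containing the origin, so near the origin it agrees with a cone. Let $P$ be good with $J(P)$ small, and let $t\in[1,2]$. Then some good $P_t$ is mapped to $t$ times the image of $P$. Conditional entropy is concave in the joint law, so $H^*-\sH(P_t)\ge t(H^*-\sH(P))$. The function $\psi(u)=(1+u)\log(1+u)-u$ satisfies $u\psi'(u)/\psi(u)\to2$ as $u\to0$. Thus $\psi(tu)\le t^3\psi(u)$ for small $|u|$, which gives $J(P_t)\le t^3J(P)$.

It follows that $G_0(t^3\lambda)\ge tG_0(\lambda)$, so $\lambda^{-1/3}G_0(\lambda)$ is nondecreasing near zero. Since also $G_0(0)=0$, we get $G_0(\lambda-\ell)\le(1-\ell/\lambda)^{1/3}G_0(\lambda)$. This implies \eqref{e_m4}.
\end{proof}

\section{Achievability in Parts (ii) and (iii)}\label{app_ach}
Fix $P\in\cP^*$ and $s\ne s'$ such that $\mu=P_{X|S=s}\ll\mu'=P_{X|S=s'}$. Let $\hat Z=S$, except that the value $s$ is changed to $s'$ with probability $\varepsilon/Q_Z(s)$. Only the value $\hat Z=s'$ leaves $S$ uncertain, and expansion in $\varepsilon$ gives
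\begin{gather*}
I(X;S|\hat Z)=\varepsilon D(\mu\|\mu')+O(\varepsilon^2),\qquad
I(Y;S|\hat Z)=\varepsilon D(Q_{Y|s}\|Q_{Y|s'})+O(\varepsilon^2),\\
H(S|\hat Z)=\varepsilon\log\tfrac1\varepsilon+O(\varepsilon).
\end{gather*}
Here the implied constants may depend on $P$. It follows that
\begin{align*}
I(X;Y,\hat Z)&=C^*-I(X;S|\hat Z,Y)=C^*-\varepsilon\,\sd(\mu,\mu')+O(\varepsilon^2),\\
I(Z;\hat Z|Y)&=H^*-H(S|\hat Z,Y)=H^*-\varepsilon\log\tfrac1\varepsilon+O(\varepsilon).
\end{align*}
By \eqref{e_cf}, $\liminf_{\lambda\downarrow0}G(\lambda)/(\lambda\log\frac1\lambda)\ge1/\sd(\mu,\mu')$. Optimizing over $P,s,s'$ gives the lower bound in (ii).

For (iii), run the scheme with $\hat Z=S$ on a fraction $1-\lambda/C^*$ of the channel uses and leave the rest idle. This gives $G(\lambda)\ge\lambda H^*/C^*$.

\section{Proof of the Claims in the Examples}\label{app_ex}
In all three examples $W$ is invertible. Hence the optimal input law is unique, and it has full support by the formulas below or by symmetry. The classes are singletons.

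\emph{Example~\ref{ex_z}.} The equation $\sigma(0)=\sigma(1)$ gives $P^*(1)=\alpha:=(\frac34+4^{1/3})^{-1}$. Then $Q(0,0)=1-\frac{3\alpha}4$, and the other three entries of $Q$ equal $\frac\alpha4$. Substitution in \eqref{e_a} gives
\[
h(1)-h(0)=\frac12\log\frac{16\alpha}{2-\alpha},\qquad
a=\sqrt2\,\bigl(h(1)-h(0)\bigr)\Bigl(\frac9{16-12\alpha}+\frac3{4\alpha}\Bigr)^{-1/2}\approx0.647 .
\]

\emph{Example~\ref{ex_bsc}.} By symmetry $P^*$ is uniform and $h$ is constant, so $a=0$. The channel is nested. With $\mu=(1-p,p)$ and $\mu'=(p,1-p)$, we find $\kappa_\pm=\sd(\mu,\mu')=\kappa$.

The upper bound of \cite[Proposition~1]{egn} on $C(R_0)$ is the maximum of
\[
I(X;Y,Z)-I(U;Y|Z)-I(X;Z|U,Y)
\]
over $P_X$ and $P_{U|XZ}$, subject to $I(U;Z)-I(U;Y)\le R_0$. Take $X$ uniform. Let $U=Z$, except on a part of $\{Z=0\}$ of probability $\varepsilon$, on which $U=1$ and $X$ has a prescribed law $\nu$. Expanding as in Appendix~\ref{app_ach},
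\begin{align*}
I(U;Z)-I(U;Y)&=H^*-\varepsilon\log\tfrac1\varepsilon+O(\varepsilon),\\
I(U;Y|Z)+I(X;Z|U,Y)&=\varepsilon\bigl[D(\nu W\|Q_{Y|0})+D(\nu\|\mu')-D(\nu W\|Q_{Y|1})\bigr]+O(\varepsilon^2).
\end{align*}
The bracket equals $D(\nu\|\mu')-b(\nu(0)-\nu(1))$, and its value at $\nu=\mu$ is $\kappa$. Its minimum is $\kappa'$, attained only at $\nu\propto(pe^b,(1-p)e^{-b})$. Since $b<\log\frac{1-p}p$, this minimizer is not $\mu$. Hence $\kappa'<\kappa$.

\emph{Example~\ref{ex_tw}.} Again $P^*$ is uniform and $a=0$ by symmetry. Any two outputs share an input, so $Q$ has full support. None of the sets $\cX_z=\{z-1,z\}$ contains another, so the channel is not nested. Theorem~\ref{thm1}(iii) applies.

\end{document}
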